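\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbL}{\mathbb L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\gep}{\varepsilon}
\newcommand{\gL}{\Lambda}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Memory of the initial bias]{Zero-temperature stochastic Ising model and the memory of the initial bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Start the zero-temperature heat-bath dynamics of the Ising model on $\Z^d$ from independent spins, each equal to ``$+$'' with probability $p$. It is conjectured that, for $d\ge2$, the ``$+$'' phase takes over whenever $p>1/2$. Sharp-threshold methods are hard to apply, because $p$ acts only at time zero while the dynamics produces new randomness forever.

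We show that, for a suitable graphical construction, the dynamical noise alone explains at most one half of the variance of any observable of the whole trajectory. This gives a differential inequality in $p$ for all increasing events, with constants independent of time and dimension. For $d=2$ and every $p>1/2$, we deduce that at all times the size of the ``$-$'' droplets is at most of the order of the distance that information has travelled. In particular it is $O(t)$ at time $t$. The value $1/2$ is optimal. The conjecture itself is not proved.
\end{abstract}

\maketitle

\section{Introduction}

When a ferromagnet is suddenly cooled from a disordered state, domains of the two phases form and their boundaries then move by curvature \cite{Bray}. If one phase is initially favored, however slightly, the other should break into droplets which shrink and disappear. A microscopic derivation of this picture has two parts. One has to understand a single droplet, and one has to show that a small initial bias does break the minority phase into droplets.

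For the two-dimensional Ising model at zero temperature, the first part is settled. Lacoin, Simenhaus and Toninelli proved that a large droplet follows an anisotropic curve-shortening flow and disappears in a time proportional to its area \cite{LST,LST2}. Much less is known about the second part. If the initial spins are independent and equal to ``$+$'' with probability $p$, all spins should eventually become ``$+$'' as soon as $p>1/2$. Fontes, Schonmann and Sidoravicius proved this for $p$ close to $1$ \cite{FSS}, and Morris proved it for any given $p>1/2$ in sufficiently high dimension \cite{Mor}. Gheissari and Sly recently obtained a positive-temperature analog of \cite{FSS} in two dimensions, and they record the case of a small bias as open even at zero temperature \cite{GS}.

In the plane it is natural to turn to percolation theory, since $p=1/2$ is a self-dual point at every time. Percolation at a \emph{fixed} time has been studied for majority dynamics and for other planar spin systems in \cite{AB,AlB,AABT}. The sharp-threshold proofs of \cite{AlB,AABT} compare the influence of a clock ring with that of an initial spin, and this comparison depends on the time horizon. For coarsening one needs to know what remains of it when the time tends to infinity.

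Our main result (Theorem \ref{th:var}) is a comparison that loses nothing with time. For a suitable graphical construction, the clocks alone explain at most one half of the variance of \emph{any} function of the trajectory. Consequently every increasing event, at any time and in any dimension, responds to the initial density at a universal rate (Theorem \ref{th:odds}). A local version of the inequality lets us run a sharp-threshold argument with blocks as large as the range of dependence of the dynamics. In two dimensions this bounds the size of the minority droplets, for every $p>1/2$ and uniformly in time (Theorem \ref{th:drop}).

The mechanism is simple. The dynamics can be realized so that, given the clocks, every spin is an increasing and \emph{odd} function of the initial condition. Two such functions agree with probability at least $1/2$. Hence each clock ring, whatever the previous ones were, has no effect for at least half of the initial conditions. A martingale expansion in time converts this into a variance inequality.

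These results fall short of the conjecture. We show that the minority phase consists of droplets at all times, and each droplet would disappear if it were alone. We do not exclude that the droplets survive by merging over and over again.

\section{Model and results}

\subsection{Glauber dynamics and expected behavior}

Let $(\sigma(t))_{t\ge0}$ be the following Markov process on $\{-1,+1\}^{\Z^d}$. Each spin is updated at rate one. It then adopts the value held by the majority of its $2d$ neighbors, ties being broken by a fair coin. The initial condition $\xi=\sigma(0)$ has the product law $\mu_p$, with $\mu_p(\xi_x=+1)=p\in(0,1)$. We write $\bbP_p$ for the law of the process and set $\gL_n=[-n,n]^d$.

The conjecture mentioned above states that, for $d\ge2$ and $p>1/2$,
\begin{equation}\label{eq:conj}
\bbP_p\big(\sigma_0(t)=+1\text{ for all large }t\big)=1 .
\end{equation}

\subsection{Results}

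\subsubsection{Increasing events}

An event of the trajectory is \emph{local} if it depends on finitely many spins during a bounded time interval. It is \emph{increasing} if it is preserved when the trajectory is replaced by a pointwise larger one.

\begin{theorem}\label{th:odds}
Let $d\ge1$ and $0<p<p'<1$, and set
\[
\kappa=e^{-2(p'-p)}\,\frac{p'(1-p)}{p(1-p')}>1 .
\]
Every local increasing event $A$ satisfies
\begin{equation}\label{eq:odds}
\bbP_{p'}(A)\,\bbP_p(A^c)\ \ge\ \kappa\ \bbP_p(A)\,\bbP_{p'}(A^c).
\end{equation}
\end{theorem}

In words, the odds of $A$ are multiplied by at least $\kappa$. Since $\kappa$ does not depend on $A$, the inequality passes to monotone limits, such as the event in \eqref{eq:conj}.

\subsubsection{Minority droplets in two dimensions}

Let $d=2$. To define droplets symmetrically, one must decide what happens where two equal spins touch only diagonally. We toss a fair coin at each such place. Formally, let $\bbL$ be the triangulation obtained from $\Z^2$ by joining the center of each face to its four corners. At time $t$, give each center the majority value of its four corners, ties being broken by independent fair coins. Call $\hat\sigma(t)$ the resulting configuration on $\bbL$.

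A \emph{droplet} is a connected component of ``$-$'' vertices of $\hat\sigma(t)$. Every nearest-neighbor ``$-$'' cluster of $\sigma(t)$ is contained in a droplet. Let $\rho(t)$ be the largest $\ell^\infty$ norm of a vertex in the droplet of the origin, with $\rho(t)=0$ if $\sigma_0(t)=+1$.

We also need to measure how far information travels. For $x\in\Z^2$ and an integer $b\ge1$, let $\sigma^{x,b,\pm}$ be the dynamics in $x+\gL_b$ with all outside spins frozen to $\pm1$. Inside the box, both processes use the same initial spins and the same clocks as $\sigma$ (see Section \ref{sub:graph}). We say that $x$ is \emph{$b$-screened up to time $t$} if
\[
\sigma_x^{x,b,+}(s)=\sigma_x^{x,b,-}(s)\qquad\text{for all }s\le t .
\]
The \emph{range of dependence} $R(t)$ is the smallest integer $R\ge\max(1,\sqrt t)$ such that
\begin{equation}\label{eq:R}
\bbP_p(0\text{ is not $b$-screened up to time }t)\le b^{-20}\qquad\text{for all }b\ge R\text{ and all }p .
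\end{equation}
One always has $R(t)\le 30t+101$ (Lemma \ref{lem:speed}). Motion by curvature suggests that $R(t)=t^{1/2+o(1)}$.

\begin{theorem}\label{th:drop}
Let $d=2$. There are absolute constants $c,C,\alpha>0$ such that the following holds for every $t\ge0$.
\begin{itemize}
\item[(i)] If $p>1/2$, then for all $r>0$
\begin{equation}\label{eq:drop}
\bbP_p\big(\rho(t)\ge r\big)\le C\exp\Big(-c\,\big(p-\tfrac12\big)^{\alpha}\frac{r}{R(t)}\Big),
\end{equation}
and $\hat\sigma(t)$ almost surely has an infinite ``$+$'' cluster.
\item[(ii)] If $p=1/2$, then $\hat\sigma(t)$ almost surely has no infinite cluster, and $\bbP_{1/2}(\rho(t)\ge r)\ge 1/(2r+2)$ for every integer $r\ge1$.
\end{itemize}
\end{theorem}

Thus the percolation threshold equals $1/2$ at all times, and above it the correlation length is at most $C(p)R(t)\le C'(p)(1+t)$. The point is that the constants do not depend on $t$.

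\subsection{Graphical construction, monotonicity and symmetry}\label{sub:graph}

In the usual construction, ties are broken by $\pm1$-valued coins. Once these coins are fixed, the spin-flip symmetry is lost. The following elementary variant keeps it.

Attach an independent Poisson clock of rate $\lambda=1/(2d)$ to every ordered pair $e=(x,y)$ of neighbors. When it rings, replace $\sigma_x$ by the majority of the $2d-1$ neighbors of $x$ \emph{other than $y$}. If at least $d+1$ neighbors of $x$ agree, $x$ takes their value. In case of a tie, $x$ takes the value $-\sigma_y$, which is a fair coin because $y$ is uniform. So this is the right dynamics.

Let $\omega$ be the collection of all clocks. The majority of an odd number of spins is increasing and odd, and these two properties are stable under composition. Therefore, for almost every $\omega$, each $\sigma_x(t)$ is an increasing odd function of finitely many initial spins (finiteness follows from \eqref{eq:path} below).

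\begin{theorem}\label{th:var}
Let $d\ge1$ and $p\in(0,1)$. For every bounded measurable function $F$ of the trajectory $(\sigma(t))_{t\ge0}$,
\begin{equation}\label{eq:var}
\var\big(\bbE_p[F\mid\omega]\big)\le 2p(1-p)\var(F).
\end{equation}
In particular, $\var(F)\le 2\,\bbE_p[\var(F\mid\omega)]$.
\end{theorem}

No monotonicity or locality of $F$ is required. At $p=1/2$ the constant in \eqref{eq:var} is optimal: take for $F$ the indicator that the origin flips before time $t$, and let $t\to0$.

\section{Preliminary estimates}

From now on, $c$ and $C$ denote positive absolute constants which may change from line to line.

\subsection{Increasing odd functions}

Let $A$ be an event depending on finitely many initial spins. A site is \emph{pivotal} if flipping its initial spin changes whether $A$ occurs. We use the Poincar\'e inequality for $\mu_p$ and, when $A$ is increasing, Russo's formula:
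\begin{equation}\label{eq:russo}
\var_{\mu_p}(\ind_A)\le p(1-p)\sum_x\mu_p(x\text{ is pivotal}),\qquad
\frac{\dd}{\dd p}\mu_p(A)=\sum_x\mu_p(x\text{ is pivotal}).
\end{equation}
The first assertion of the next lemma goes back to Moore and Shannon \cite{MS}.

\begin{lemma}\label{lem:odd}
Let $f,g$ be increasing odd $\{-1,+1\}$-valued functions of finitely many spins. If $p\ge1/2$, then $\mu_p(f=+1)\ge p$. For every $p$,
\[
\mu_p(f\ne g)\le 2p(1-p).
\]
\end{lemma}

\begin{proof}
Set $u(p)=\mu_p(f=+1)$ and $v(p)=\mu_p(g=+1)$. Oddness gives $u(1/2)=1/2$, and \eqref{eq:russo} gives
\[
\frac{u'}{u(1-u)}\ge\frac1{p(1-p)} .
\]
Integrating, we find $u(p)\ge p$ for $p\ge1/2$, and the same holds for $v$. By Harris' inequality, for $p\ge1/2$,
\[
\mu_p(f\ne g)\le u(1-v)+v(1-u)=\frac{1-(2u-1)(2v-1)}2\le 2p(1-p).
\]
The case $p<1/2$ follows by flipping all spins.
\end{proof}

\begin{rem}
Applied conditionally on $\omega$, the lemma gives $\bbP_p(\sigma_0(t)=+1)\ge p$ for all $p\ge1/2$, all $t$ and all $d$. So the magnetization never falls below its initial value. See \cite{ABB,DS} for related results and conjectures on this probability.
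\end{rem}

\subsection{Speed of propagation}

A \emph{chronological path of length $k$} ending at $x$ is a nearest-neighbor path $x_1,\dots,x_k=x$ whose sites are updated at times $s_1<\dots<s_k\le t$. A first moment computation gives
\begin{equation}\label{eq:path}
\bbP(\text{a chronological path of length $k$ ends at }x)\le\frac{(2dt)^k}{k!}.
\end{equation}
Hence, given $\omega$, a local event depends on a finite number of initial spins, and this number is integrable. We may therefore average Russo's formula over $\omega$: for a local increasing event $A$,
\begin{equation}\label{eq:russo2}
\frac{\dd}{\dd p}\bbP_p(A)=\sum_x\bbP_p(x\text{ is pivotal for }A).
\end{equation}

\begin{lemma}\label{lem:speed}
For $d=2$ one has $R(t)\le30t+101$.
\end{lemma}

\begin{proof}
If the origin is not $b$-screened, following the discrepancy backwards in time produces a chronological path of length $b$ ending at $0$. For $b\ge\max(30t,100)$, its probability is at most $(4et/b)^b\le e^{-b}\le b^{-20}$.
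\end{proof}

\subsection{Crossing probabilities}

Here $d=2$. We realize the spins at the centers in the same way as the updates. For each face, an independent variable picks a uniform corner, and the center takes the majority of the three other corners. Given these variables and $\omega$, the configuration $\hat\sigma(t)$ is an increasing function of $\xi$, so \eqref{eq:russo2} also holds for local increasing events of $\hat\sigma(t)$.

Since $\bbL$ is a triangulation, in a rectangle with corners in $\Z^2$ exactly one of the following occurs: there is a left-right ``$+$'' crossing, or there is a top-bottom ``$-$'' crossing.

We use the theorem of K\"ohler-Schindler and Tassion \cite[Theorem 1 and Comment 1]{KT}. There is a homeomorphism $\psi$ of $[0,1]$, fixing $0$, with the following property. Consider a positively associated planar percolation process, invariant under the symmetries of $\Z^2$. If a $6n\times2n$ rectangle is crossed in the short direction with probability $q$, then it is crossed in the long direction with probability at least $\psi(q)$.

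\begin{lemma}\label{lem:rsw}
There is $c_0>0$ such that, for all $p\ge1/2$, $t\ge0$ and $n\ge1$, each of the following events for $\hat\sigma(t)$ has probability at least $c_0$:
\begin{itemize}
\item a given $6n\times2n$ rectangle has a ``$+$'' crossing in the long direction;
\item the annulus $\{n\le\|v\|_\infty\le3n\}$ contains a ``$+$'' circuit around the origin.
\end{itemize}
\end{lemma}

\begin{proof}
By monotonicity we may take $p=1/2$. An attractive spin system started from a product measure is positively associated at all times \cite{Har}. In law, $\hat\sigma(t)$ is an increasing function of $\sigma(t)$ and of independent coins, so it is positively associated too. It is also invariant under the symmetries of $\Z^2$ and under the global spin flip.

By duality, a square has a left-right ``$+$'' crossing with probability $1/2$. Short crossings thus have probability at least $1/2$, and long ones at least $\psi(1/2)$. Four long crossings make a circuit, so we can take $c_0=\psi(1/2)^4$.
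\end{proof}

\subsection{Organization of the paper}

Theorems \ref{th:var} and \ref{th:odds} are proved in Section \ref{sec:var}, together with a local version of the variance inequality. Theorem \ref{th:drop} is deduced from this local version in Section \ref{sec:drop}.

\section{Proof of Theorems \ref{th:var} and \ref{th:odds}: the variance inequality}\label{sec:var}

\subsection{Rings that have no effect}

Let $W$ be a countable family of independent Poisson clocks of rate $\lambda$, indexed by $e$. Let $W_{<s}$ be its restriction to times smaller than $s$. For a function $H$ of $W$, let $D_{e,s}H$ be the change in $H$ when a ring of the clock $e$ is added at time $s$. The Clark--Ocone formula for Poisson processes \cite{LP}, with the It\^o isometry, states that for bounded $H$
\begin{equation}\label{eq:CO}
\var(H)=\lambda\sum_e\int_0^\infty\bbE\Big[\bbE[D_{e,s}H\mid W_{<s}]^2\Big]\dd s .
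\end{equation}

\begin{lemma}\label{lem:mask}
Let $\zeta$ be independent of $W$, and let $G=G(\zeta,W)$ be bounded. Suppose that $D_{e,s}G$ vanishes outside an event $\cA_{e,s}$ determined by $(\zeta,W_{<s})$. Set $\Delta_{e,s}=\bbE[D_{e,s}G\mid\zeta,W_{<s}]$. Then
\begin{align}
\bbE[\var(G\mid\zeta)]&=\lambda\sum_e\int_0^\infty\bbE[\Delta_{e,s}^2]\,\dd s,\label{eq:m1}\\
\var(\bbE[G\mid W])&\le\lambda\sum_e\int_0^\infty\bbE\big[\bbP(\cA_{e,s}\mid W_{<s})\,\Delta_{e,s}^2\big]\dd s.\label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{eq:m1} is \eqref{eq:CO} for fixed $\zeta$. Now apply \eqref{eq:CO} to $H=\bbE[G\mid W]$. Since $\zeta$ is independent of $W$,
\[
\bbE[D_{e,s}H\mid W_{<s}]=\bbE[\Delta_{e,s}\mid W_{<s}]=\bbE[\ind_{\cA_{e,s}}\Delta_{e,s}\mid W_{<s}].
\]
By Cauchy--Schwarz, the square of this is at most $\bbP(\cA_{e,s}\mid W_{<s})\,\bbE[\Delta_{e,s}^2\mid W_{<s}]$, which gives \eqref{eq:m2}.
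\end{proof}

\begin{proof}[Proof of Theorem \ref{th:var}]
Take $\zeta=\xi$, $W=\omega$ and $G=F$. For $e=(x,y)$, let
\begin{equation}\label{eq:active}
\cA_{e,s}=\big\{\sigma_x(s-)\text{ differs from the majority of }(\sigma_z(s-))_{z\sim x,\,z\ne y}\big\}.
\end{equation}
Outside this event, an extra ring of $e$ at time $s$ leaves the whole trajectory unchanged, so $D_{e,s}F=0$. Given $\omega_{<s}$, the two quantities compared in \eqref{eq:active} are increasing odd functions of $\xi$. By Lemma \ref{lem:odd},
\[
\bbP_p(\cA_{e,s}\mid\omega_{<s})\le2p(1-p)\quad\text{almost surely}.
\]
Lemma \ref{lem:mask} then yields
\[
\var(\bbE_p[F\mid\omega])\le2p(1-p)\,\bbE_p[\var(F\mid\xi)]\le2p(1-p)\var(F).
\]
The last assertion of the theorem follows from the law of total variance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:odds}]
Let $\theta(q)=\bbP_q(A)$, which is non-decreasing in $q$. If $\theta(p)=0$ or $\theta(p')=1$ there is nothing to prove, so assume $0<\theta<1$ on $[p,p']$. Use \eqref{eq:russo2}, then the Poincar\'e inequality \eqref{eq:russo} for fixed $\omega$, then Theorem \ref{th:var}:
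\[
\theta'(q)\ge\frac{\bbE_q[\var(\ind_A\mid\omega)]}{q(1-q)}\ge\Big(\frac1{q(1-q)}-2\Big)\theta(q)(1-\theta(q)).
\]
Dividing by $\theta(1-\theta)$ and integrating from $p$ to $p'$ gives \eqref{eq:odds}.
\end{proof}

\subsection{A local version}

Let $d=2$ and $p\ge1/2$. Fix $t$ and an integer $b\ge\max(R(t),2)$. Divide $\Z^2$ into the blocks $V_i=bi+\{0,\dots,b-1\}^2$, $i\in\Z^2$. The \emph{data} $X_i$ of the block $V_i$ consist of:
\begin{itemize}
\item the initial spins in $V_i$;
\item the clocks $(x,y)$ with $x\in V_i$, up to time $t$;
\item the variables of the faces whose lower left corner is in $V_i$.
\end{itemize}
The $X_i$ are independent and determine $\hat\sigma(t)$. The \emph{influence} $I_i(E)$ of the block $V_i$ on an event $E$ is the probability that $\ind_E$ changes when $X_i$ is resampled. Set $V_i^+=V_i+\gL_{b+1}$.

\begin{proposition}\label{prop:local}
For every event $E$ depending on finitely many spins of $\hat\sigma(t)$,
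\[
I_i(E)\le8\sum_{x\in V_i^+}\bbP_p(x\text{ is pivotal for }E)+Cb^{-14}.
\]
\end{proposition}

The block contains about $b^2t$ clock rings, yet the factor in front of the sum depends on neither $b$ nor $t$.

\begin{proof}
We drop the index $i$ and set $G=\ind_E$. Let $W$ be the clocks of $V$, let $U=(U_1,\dots,U_{b^2})$ be its face variables, and let $\zeta$ be the initial spins in $V^+$. Let $\cG$ be generated by all the remaining randomness, and let a star denote conditioning on $\cG$. Since $\cG$ is contained in the $\sigma$-field generated by the other blocks,
\begin{equation}\label{eq:inf}
I(E)=2\,\bbE_p\big[\var(G\mid X_j,\,j\ne i)\big]\le2\,\bbE_p[\var^*(G)].
\end{equation}

\emph{Step 1: restoring the symmetry.} Given $\cG$ and $W$, the spins need not be odd functions of $\zeta$, because the initial spins outside $V^+$ are fixed. We therefore choose a site $o\in V$ and let $\sigma^\circ$ be the dynamics in $V^+$ with all outside spins frozen to the value $\xi_o$. Its spins are increasing odd functions of $\zeta$.

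Let $B$ be the event that some site of $V+\gL_1$ is not $b$-screened up to time $t$. For $z\in V+\gL_1$, both $\sigma_z$ and $\sigma_z^\circ$ lie between $\sigma_z^{z,b,-}$ and $\sigma_z^{z,b,+}$. Hence, outside $B$, the processes $\sigma$ and $\sigma^\circ$ agree on $V+\gL_1$ up to time $t$. For a clock $e$ of $V$ and $s\le t$, Lemma \ref{lem:odd} applied to $\sigma^\circ$ shows that the event \eqref{eq:active} satisfies
\begin{equation}\label{eq:a1}
\bbP^*(\cA_{e,s}\mid W_{<s})\le\tfrac12+\bbP^*(B\mid W_{<s}).
\end{equation}
Let $\cA_k$ be the event that the four corners of the $k$-th face are not all ``$+$'' at time $t$. For $\sigma^\circ$, they are all ``$+$'' with conditional probability at least $1/16$, by Lemma \ref{lem:odd} and Harris' inequality. Thus
\begin{equation}\label{eq:a2}
\bbP^*(\cA_k\mid W,U)\le\tfrac{15}{16}+\bbP^*(B\mid W).
\end{equation}

\emph{Step 2: the clocks.} Apply Lemma \ref{lem:mask} under $\bbP^*$ to $\bar G=\bbE^*[G\mid\zeta,W]$. We have $|\Delta_{e,s}|\le1$, and the clocks of $V$ have total rate $b^2$. By \eqref{eq:a1},
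\begin{equation}\label{eq:s2}
\var^*(\bbE^*[G\mid W])\le\tfrac12\,\bbE^*[\var^*(\bar G\mid\zeta)]+b^2t\,\bbP^*(B).
\end{equation}

\emph{Step 3: the faces.} Set
\[
d_k=\bbE^*[G\mid\zeta,W,U_1,\dots,U_k]-\bbE^*[G\mid\zeta,W,U_1,\dots,U_{k-1}].
\]
Orthogonality of martingale increments gives
\begin{align*}
\bbE^*[\var^*(G\mid\zeta)]&=\bbE^*[\var^*(\bar G\mid\zeta)]+\sum_k\bbE^*[d_k^2],\\
\var^*(\bbE^*[G\mid W,U])&=\var^*(\bbE^*[G\mid W])+\sum_k\bbE^*\big[\bbE^*[d_k\mid W,U]^2\big].
\end{align*}
Now $|d_k|\le1$, and $d_k=0$ outside $\cA_k$. By Cauchy--Schwarz and \eqref{eq:a2}, the $k$-th term of the last sum is at most $\frac{15}{16}\bbE^*[d_k^2]+\bbP^*(B)$. Combining this with \eqref{eq:s2} and with $\bbE^*[\var^*(G\mid\zeta)]\le\var^*(G)$, we obtain
\[
\var^*(\bbE^*[G\mid W,U])\le\tfrac{15}{16}\var^*(G)+b^2(t+1)\,\bbP^*(B).
\]

\emph{Step 4: conclusion.} By the law of total variance,
\[
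\var^*(G)\le16\,\bbE^*[\var^*(G\mid W,U)]+16\,b^2(t+1)\,\bbP^*(B).
\]
The conditional variance on the right is taken over $\zeta$ only, so \eqref{eq:russo} applies to it, with $p(1-p)\le1/4$. Moreover $t\le b^2$, and $\bbP_p(B)\le(b+2)^2b^{-20}$ by \eqref{eq:R}. Taking expectations and using \eqref{eq:inf} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:drop}: size of the minority droplets}\label{sec:drop}

\subsection{Reduction to a single rectangle}

Fix $t$. Let $M$ be a large even integer, and set
\[
b=\max(R(t),M),\qquad L=Mb\le M^2R(t).
\]
Let $E$ be the event that $\hat\sigma(t)$ has a left-right ``$+$'' crossing of $[0,3L]\times[0,L]$.

\begin{proposition}\label{prop:cross}
There is an absolute constant $a\in(0,1)$ with the following property. For every $\gep>0$ there is $K(\gep)$ such that, for all $t\ge0$ and $p>1/2$,
\[
M\ge K(\gep)\big(p-\tfrac12\big)^{-1/a}\quad\Longrightarrow\quad\bbP_p(E)\ge1-\gep .
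\]
\end{proposition}

We will use a finitely dependent approximation $\tilde\sigma$ of $\hat\sigma(t)$. For $x\in\Z^2$ set $\tilde\sigma_x=\sigma_x^{x,b,+}(t)$, and compute the values at the centers from these, with the same face variables. Each $\tilde\sigma_v$ depends only on the data within distance $b+1$ of $v$. On a lattice rectangle whose sites are all $b$-screened, $\tilde\sigma$ and $\hat\sigma(t)$ agree. Since $L\le b^2$, \eqref{eq:R} gives
\begin{equation}\label{eq:approx}
\bbP_p\big(\text{some site of }\gL_{10L}\text{ is not $b$-screened up to time }t\big)\le Cb^{-16}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:drop} assuming Proposition \ref{prop:cross}]
(i) Fix $\gep$ such that $8(5\gep)^{1/121}\le e^{-1}$. Let $M$ be the smallest even integer allowed by Proposition \ref{prop:cross}, after enlarging $K(\gep)$ so that the right side of \eqref{eq:approx} is at most $\gep$.

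Call $z\in\Z^2$ \emph{good} if two conditions hold. First, all sites of the square $Lz+[-L,2L]^2$ are $b$-screened. Second, each of the four $3L\times L$ rectangles lying along the sides of this square has a long ``$+$'' crossing in $\tilde\sigma$, and hence in $\hat\sigma(t)$. A site is bad with probability at most $5\gep$. Sites at mutual $\ell^\infty$ distance at least $6$ are good independently.

Suppose that $\rho(t)\ge r>3L$. If the droplet of the origin meets $Lz+[0,L]^2$, it also leaves $Lz+[-L,2L]^2$. It then crosses one of the four rectangles in the short direction, so $z$ is bad. Consequently there is a self-avoiding path of $k=\lceil r/L\rceil$ bad sites starting at $0$, with steps of $\ell^\infty$ length one. There are at most $8^k$ such paths, and each contains at least $k/121$ sites at mutual distance at least $6$. Thus
\[
\bbP_p(\rho(t)\ge r)\le8^k(5\gep)^{k/121}\le e^{-r/L}.
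\]
For $r\le3L$ the same bound holds trivially with an extra factor $e^3$. As $L\le M^2R(t)$, this proves \eqref{eq:drop} with $\alpha=2/a$.

A ``$-$'' circuit around $\gL_n$ contains a site $(k,0)$ with $k\ge n$, whose droplet reaches distance $k$ from it. By \eqref{eq:drop}, for large $n$ there is no such circuit with positive probability, and in that case there is an infinite ``$+$'' cluster. The configuration $\hat\sigma(t)$ is a translation-covariant function of independent identically distributed variables, hence ergodic. So the infinite cluster exists almost surely.

(ii) By Lemma \ref{lem:rsw}, with probability at least $c_0$ there are ``$+$'' circuits around arbitrarily large boxes. By ergodicity there is almost surely no infinite ``$-$'' cluster, and by symmetry no infinite ``$+$'' cluster. Finally, $[0,r]^2$ has a left-right ``$-$'' crossing with probability $1/2$. This crossing starts from one of $r+1$ sites, which gives the lower bound.
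\end{proof}

\subsection{Proof of Proposition \ref{prop:cross}}

We use the inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS}. Suppose that a randomized algorithm decides an event $\tilde E$ by revealing independent variables $X_i$ one at a time, and let $\delta_i$ be the probability that it reveals $X_i$. Then
\begin{equation}\label{eq:osss}
\var(\ind_{\tilde E})\le\sum_i\delta_i\,I_i(\tilde E).
\end{equation}
Its use with an exploration of clusters from a random location is standard, see \cite{DRT,AlB,AABT}. The new input is Proposition \ref{prop:local}.

Let $\tilde E$ be the event $E$ with $\tilde\sigma$ in place of $\hat\sigma(t)$. We work under $\bbP_q$, for an arbitrary $q\in[1/2,1)$.

\subsubsection{One-arm estimate}

Consider the annuli $\{n\le\|v\|_\infty\le3n\}$ with $n=10^jb$, $j\ge1$ and $3n\le10L$. The restrictions of $\tilde\sigma$ to them are independent. By Lemma \ref{lem:rsw} and \eqref{eq:approx}, each contains a ``$+$'' circuit of $\tilde\sigma$ with probability at least $c_0/2$, once $M$ is large. Hence there is an absolute constant $a\in(0,1)$ such that, for $1\le k\le10M$,
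\begin{equation}\label{eq:arm}
\bbP_q\big(\tilde\sigma\text{ has a ``$-$'' path from }\gL_{5b}\text{ to distance }kb\text{ from the origin}\big)\le Ck^{-a}.
\end{equation}

\subsubsection{The algorithm}

Choose $k$ uniformly in $\{0,\dots,M\}$ and let $\ell_k=[0,3L]\times\{kb\}$. Determine $\tilde\sigma$ on $\ell_k$, and then explore, inside the rectangle, all ``$-$'' clusters that meet $\ell_k$. To determine $\tilde\sigma_v$, reveal the blocks within distance $b+1$ of $v$. Every top-bottom ``$-$'' crossing meets $\ell_k$, so by duality this decides $\tilde E$.

At most $CM^2$ blocks can ever be revealed. The block $V_i$, with $i=(i_1,i_2)$, is revealed only if it is within distance $3b$ of $\ell_k$ or of a ``$-$'' cluster that meets $\ell_k$. By \eqref{eq:arm} and translation invariance,
\begin{equation}\label{eq:rev}
\delta_i\le\frac{C}{M+1}\sum_{k=0}^M(1+|k-i_2|)^{-a}\le CM^{-a}.
\end{equation}

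\subsubsection{The differential inequality}

Let $\theta(q)=\bbP_q(E)$. By \eqref{eq:approx},
\[
\theta(1-\theta)\le\var(\ind_{\tilde E})+Cb^{-16},\qquad I_i(\tilde E)\le I_i(E)+Cb^{-16}.
\]
Insert these bounds, \eqref{eq:rev} and Proposition \ref{prop:local} into \eqref{eq:osss}. Each site belongs to at most $25$ of the boxes $V_i^+$, and $b\ge M$. With \eqref{eq:russo2} we obtain
\begin{equation}\label{eq:diff}
\theta(q)(1-\theta(q))\le CM^{-a}\,\theta'(q)+CM^{-12},\qquad q\in[1/2,1).
\end{equation}
Here $C$ does not depend on $t$.

By Lemma \ref{lem:rsw}, $\theta(1/2)\ge c_0$. Suppose that $\theta(p)<1-\gep$. Then the left side of \eqref{eq:diff} is at least $c_0\gep$ on $[1/2,p]$. For $M$ large in terms of $\gep$, it follows that $\theta'\ge c\,\gep M^a$ on this interval, so that
\[
1\ge\theta(p)-\theta(1/2)\ge c\,\gep\,M^a\big(p-\tfrac12\big).
\]
This is impossible if $M\ge K(\gep)(p-\frac12)^{-1/a}$ with $K(\gep)$ large enough. \qed

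\begin{rem}
The proofs use only that each update is an increasing odd function of nearby spins and, for Theorem \ref{th:drop}, the lattice symmetries. They therefore apply to the voter model as well, for which \eqref{eq:conj} is false. A proof of \eqref{eq:conj} must use the surface tension too. By Theorem \ref{th:drop}, monotonicity and the lifetime of a square found in \cite{LST}, the droplet of the origin at time $t$ would disappear in a further time of order at most $R(t)^2$ if it evolved alone. What is missing is a bound on the coalescence of distinct droplets during that time.
\end{rem}

\end{document}
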